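\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\title[Nodal domains of random Hermite functions]{Nodal domains of random Hermite functions and application to Hermite bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of nodal domains of a random eigenfunction of the harmonic oscillator on $\R^d$, $d\ge2$, with large eigenvalue $\lambda$. Outside an event of probability $e^{-c\lambda^{d-1}}$, this number is close to $a_d\lambda^d$, where $a_d$ is an explicit multiple of the Nazarov--Sodin constant. This holds for any sub-Gaussian law of the coefficients and any orthonormal basis of the eigenspace. In the forbidden region we obtain, for Gaussian coefficients, a second law of order $\lambda^{(d-1)/2}$, governed by the heat flow of white noise. Finally, we show that both laws hold along the whole sequence of eigenfunctions for almost every Hermite basis.
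\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
The purpose of this paper is to count the nodal domains of a typical eigenfunction of
$$H=-\Delta+|x|^2\qquad\text{in } L^2(\R^d),\quad d\ge2 .$$
By Courant's theorem, the $j$-th eigenfunction has at most $j$ nodal domains, and Charron \cite{Ch} proved an improvement of Pleijel type. There is no matching lower bound: for $d=2$, B\'erard and Helffer \cite{BH} found eigenfunctions of arbitrarily high energy with two nodal domains.

The expected typical behaviour comes from Berry's random wave model \cite{Be}, which predicts a nodal count asymptotic to a universal multiple of $j$ (see \cite{BGS,BS}). Nazarov and Sodin \cite{NS1} proved such a law for Gaussian spherical harmonics, with exponential concentration. They then proved a law of large numbers, without a rate, for Gaussian ensembles on compact manifolds with stationary local limits \cite{NS2}. Sartori \cite{Sa} obtained the asymptotics of the mean for spherical harmonics with non-Gaussian coefficients.

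For the harmonic oscillator the wavelength varies from point to point and degenerates at the caustic, beyond which lies an unbounded forbidden region. Nodal patterns in a potential well were studied by Bies and Heller \cite{BiH}. Hanin, Zelditch and Zhou \cite{HZZ1,HZZ2} computed the mean nodal \emph{volume} of Gaussian Hermite functions in the allowed region, in the forbidden region and near the caustic. The number of nodal domains is not a local quantity, and to our knowledge its asymptotics were not known. We obtain them here, with probability bounds strong enough to treat all the elements of a random basis at once.

\medskip
{\bf Spectral setting.} All eigenfunctions are real. The eigenvalues of $H$ are $\lambda=\lambda_n=2n+d$, $n\ge0$, and the eigenspace $\mathcal E_n$ has dimension $M=\binom{n+d-1}{d-1}\asymp\lambda^{d-1}$. The allowed region is $\{|x|<\sqrt\lambda\}$. For $f\in\mathcal E_n$ and $s>1$, let $N(f)$ and $N_s(f)$ be the numbers of connected components of
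$$\{x:\ f(x)\ne0\}\qquad\text{and}\qquad\{x:\ |x|>s\sqrt\lambda,\ f(x)\neq0\}$$
respectively. We write $m=d-1$, and $\omega_d$ is the volume of the unit ball of $\R^d$.

\medskip
{\bf Probabilistic setting.} Let $\varphi_1,\dots,\varphi_M$ be any orthonormal basis of $\mathcal E_n$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ real random variables such that
\begin{equation}\label{subg}
\E\,\xi_1=0,\qquad \E\,\xi_1^2=1,\qquad \E\, e^{a\xi_1^2}<\infty\ \text{ for some } a>0 .
\end{equation}
The normal law and random signs are examples. We consider
\begin{equation}\label{deff}
f=\sum_{j=1}^M\xi_j\varphi_j .
\end{equation}

Two centred Gaussian fields appear as limits. The first is the random wave $F$ on $\R^d$, with covariance
$$\E\, F(u)F(v)=\frac1{|\Sph^{m}|}\int_{\Sph^{m}}e^{i(u-v)\cdot\omega}\,d\omega .$$
The Nazarov--Sodin constant is
$$\nu_d=\lim_{R\to\infty}R^{-d}\,\E\,\#\{\text{nodal domains of $F$ contained in }(0,R)^d\}.$$
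It is positive \cite{NS2}. The second is the field $G$ on $(0,\infty)\times\R^m$ with covariance
\begin{equation}\label{covG}
\E\, G(\tau,z)G(\tau',z')=\frac1{2(2\pi)^m}\int_{\R^m}e^{-(\tau+\tau')|\zeta|^2/2+i(z-z')\cdot\zeta}\,d\zeta .
\end{equation}
It solves $\partial_\tau G=\frac12\Delta_zG$, with a multiple of white noise as initial datum.

\subsection{Main results}

\subsubsection{The total number of nodal domains}

\begin{theo}\label{thm1}
Let $d\ge2$, assume \eqref{subg}, and set
$$a_d=\nu_d\int_{|y|<1}(1-|y|^2)^{d/2}dy=\frac{\pi^d\nu_d}{d!\,\omega_d}.$$
For every $\eps>0$ there are $c>0$ and $n_0$, depending only on $d$, $\eps$ and the law of $\xi_1$, such that for $n\ge n_0$ and every orthonormal basis of $\mathcal E_n$,
$$\P\Big[\,\big|\lambda^{-d}N(f)-a_d\big|>\eps\Big]\le e^{-c\lambda^{d-1}}.$$
\end{theo}

No flatness is required of the basis. In particular, the theorem applies to sums of tensor products of Hermite functions with random signs.

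\subsubsection{The forbidden region}
Outside the caustic, $f$ has no isotropic local limit. We shall see that
\begin{equation}\label{deftau}
\tau=\sqrt{1-\lambda/|x|^2}\in(0,1)
\end{equation}
acts as a time variable, and that at the angular scale $\lambda^{-1/2}$ the function $f$, suitably normalised, converges to $G$.

\begin{theo}\label{thm2}
Let $d\geq2$, $s>1$, and let the $\xi_j$ be standard Gaussian. There is $b_d(s)\in(0,\infty)$ such that for all $\eps,A>0$,
$$\P\Big[\,\big|\lambda^{-(d-1)/2}N_s(f)-b_d(s)\big|>\eps\Big]=O(\lambda^{-A}).$$
As $s\to1$ we have $b_d(s)\sim c_d\,(s-1)^{-(d-1)/4}$ with $c_d>0$. In dimension two,
$$b_2(s)=\frac{1+(1-s^{-2})^{-1/4}}{\sqrt2}.$$
\end{theo}

The constant $b_d(s)$ is defined in \eqref{defb}.

\subsubsection{The nodal count of a Hermite basis}
A Hermite basis is an orthonormal basis $(\varphi_j)_{j\ge1}$ of $L^2(\R^d)$ consisting of eigenfunctions of $H$, ordered by nondecreasing eigenvalue. The set of these bases is identified with $\prod_nO(\dim\mathcal E_n)$ and carries the product of the Haar measures. Random bases go back to Zelditch \cite{Ze} on the sphere; see also \cite{BL}. Robert and Thomann \cite{RT} proved that almost every complex Hermite basis is quantum uniquely ergodic, and we pass from one function to a basis in the same way as they do.

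\begin{theo}\label{thm3}
Let $d\ge2$. For almost every Hermite basis,
$$\lim_{j\to\infty}\frac{N(\varphi_j)}{j}=\frac{(2\pi)^d\nu_d}{\omega_d}.$$
Moreover, for each $s>1$, almost surely $N_s(\varphi_j)\sim b_d(s)\,(2^dd!\,j)^{\frac{d-1}{2d}}$.
\end{theo}

The first limit is the value predicted by the random wave model, and no subsequence is discarded. By comparison, for the tensor product basis the ratio $N(\varphi_j)/j$ accumulates on the whole interval $[0,d!/d^d]$.

\begin{rema}
Two components counted by $N_s(f)$ may be joined inside the ball of radius $s\sqrt\lambda$. Thus $N_s(f)$ is only an upper bound for the number of nodal domains of $f$ in $\R^d$ which leave this ball. We do not determine the latter number, nor the value of $\nu_d$.
\end{rema}

\subsection{Plan of the paper}
Section \ref{S2} contains the deterministic estimates. In Section \ref{S3} we prove a concentration result for averages of local observables, and we study the two limit fields. The theorems are proved in Section \ref{S4}. The asymptotics of the spectral function are established in the appendix.

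\section{Estimates for the spectral function and the eigenfunctions}\label{S2}

\subsection{The allowed region}
Let $\Pi_n(x,x')$ be the kernel of the orthogonal projector on $\mathcal E_n$. For $|y|<1$ set
$$\kappa=(1-|y|^2)^{1/2},\qquad k_y=\sqrt\lambda\,\kappa,\qquad V_y=(2\pi)^{-d}|\Sph^m|\,k_y^{d-2},$$
and for $f\in\mathcal E_n$ define
\begin{equation}\label{fy}
f_y(u)=V_y^{-1/2}f\big(\sqrt\lambda\,y+u/k_y\big),\qquad u\in\R^d.
\end{equation}
Let $T_\delta=\{\delta\le|y|\le1-\delta\}$. The next result is of the same kind as the asymptotics of \cite{HZZ1}. It is proved in Appendix \ref{app}.

\begin{prop}\label{spec}
Uniformly for $y\in T_\delta$ and for $u,v$ in a bounded set,
$$V_y^{-1}\,\Pi_n\big(\sqrt\lambda\,y+u/k_y,\ \sqrt\lambda\,y+v/k_y\big)\longrightarrow\E\, F(u)F(v).$$
\end{prop}

We shall also use the following bound of Koch and Tataru \cite{KT}: for $2<p<2(d+3)/(d+1)$,
\begin{equation}\label{KT}
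\|f\|_{L^p(\R^d)}\le C\lambda^{-\frac12(\frac12-\frac1p)}\|f\|_{L^2(\R^d)},\qquad f\in\mathcal E_n .
\end{equation}

\subsection{The volume of a nodal domain}

\begin{lemm}\label{FK}
Let $\mathcal B=\{|x|<\sqrt\lambda+1\}$. Every nodal domain $D$ of a function $f\in\mathcal E_n$ meets the allowed region and satisfies $|D\cap \mathcal B|\ge c\lambda^{-d/2}$, with $c=c(d)>0$.
\end{lemm}

\begin{proof}
The function $w=f\mathbf 1_D$ is Lipschitz and rapidly decreasing, and $\nabla w=\mathbf 1_D\nabla f$ almost everywhere. For $\chi$ bounded and Lipschitz, testing $Hf=\lambda f$ against $\chi^2w$ gives
$$\int|\nabla(\chi w)|^2+\int(|x|^2-\lambda)\chi^2w^2=\int|\nabla\chi|^2w^2 .$$
The choice $\chi=1$ gives the first assertion, and also $\|\nabla w\|_2^2\le\lambda\|w\|_2^2$. The choice $\chi=\min(1,(|x|-\sqrt\lambda)_+)$ gives $2\sqrt\lambda\int_{\mathcal B^c}w^2\le\|w\|_2^2$. By the H\"older and Gagliardo--Nirenberg inequalities,
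$$\tfrac12\|w\|_2^2\le\int_{\mathcal B}w^2\le|D\cap \mathcal B|^{\frac2{d+2}}\|w\|^2_{2+4/d}\le C|D\cap \mathcal B|^{\frac2{d+2}}\lambda^{\frac d{d+2}}\|w\|_2^2 ,$$
which is the second assertion.
\end{proof}

\subsection{Radial functions in the forbidden region}
Let $(Y_{l,i})_i$ be a real orthonormal basis of the spherical harmonics of degree $l$ on $\Sph^m$, and let $l_0\in\{0,1\}$ have the parity of $n$. The functions $R_l(|x|)Y_{l,i}(x/|x|)$, for $l=l_0,l_0+2,\dots,n$, form an orthonormal basis of $\mathcal E_n$. Here
$$R_l(r)=(-1)^k\Big(\frac{2\,k!}{\Gamma(k+p)}\Big)^{1/2}r^lL_k^{(p-1)}(r^2)\,e^{-r^2/2},\qquad k=\frac{n-l}2,\quad p=l+\frac d2,$$
and $L_k^{(p-1)}$ is the Laguerre polynomial. Note that $\lambda=4k+2p$. By Lemma~\ref{FK}, $R_l(r)>0$ for $r^2\ge\lambda$. In the variable \eqref{deftau} we put
$$c_l(\tau)=R_l(r)/R_{l_0}(r).$$
This is a rational function of $r^{-2}=(1-\tau^2)/\lambda$, and it extends smoothly to $\tau=1$.

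\begin{prop}\label{rad}
Let $0<\tau_0<1$. For $\tau\in[\tau_0,1]$ and all $l$,
\begin{equation}\label{rad1}
c_l(\tau)^2\le Ce^{-\tau l^2/(2\lambda)},\qquad|c_l'(\tau)|\le C\,\frac{l^2}\lambda\,c_l(\tau).
\end{equation}
Moreover, for each fixed $K$, uniformly for $l\le K\sqrt\lambda$,
\begin{equation}\label{rad2}
c_l(\tau)=e^{-\tau l^2/(2\lambda)}\big(1+O(\lambda^{-1/2})\big).
\end{equation}
\end{prop}

\begin{proof}
Let $l\le n-2$, $L=L_k^{(p-1)}$, $\rho=r^2\geq\lambda$, $q=L'(\rho)/L(\rho)$ and $v=2p/\lambda\in(0,1)$. The identities $L''-L'=L_{k-1}^{(p+1)}$ and $\rho L''+(p-\rho)L'+kL=0$ (see \cite[\S5.1]{Sz}) give
\begin{equation}\label{ratio}
\frac{R_{l+2}}{R_l}=\frac{k+pq}{\sqrt{k(k+p)}}=\frac{1-v+2vq}{\sqrt{1-v^2}} .
\end{equation}
The zeros $\rho_i$ of $L$ lie in $(0,\lambda)$, and $q=\sum_i(\rho-\rho_i)^{-1}$. Hence $q>0$ and, for $\rho>\lambda$,
\begin{equation}\label{qprime}
0<-\partial_\rho q\le\frac k{(\rho-\lambda)^2}=\frac{k}{\tau^4\rho^2}.
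\end{equation}
The differential equation for $L$ can be written
$$(q_--q)(q_+-q)=-\partial_\rho q,\qquad q_\pm=\frac12\Big(1-\frac p\rho\pm\sqrt{\tau^2+p^2/\rho^2}\Big).$$
So $q$ never belongs to $[q_-,q_+]$. As $\rho\to\infty$ we have $q\to0$ and $q_+\to1$. Therefore $q<q_-\le(1-\tau)/2$ for all $\rho\ge\lambda$. Since $q$ decreases, we also have $q\le q_-(\lambda)=(1-v)/2$. With $w=\max(\tau,v)$, formula \eqref{ratio} yields
$$\Big(\frac{R_{l+2}}{R_l}\Big)^2\le\frac{(1-vw)^2}{1-v^2}\le1-vw\le e^{-\tau(2l+d)/\lambda}.$$
Multiplying these inequalities gives the first bound in \eqref{rad1}.

Since $d\rho/d\tau=2\tau\rho^2/\lambda$, \eqref{qprime} gives $|\partial_\tau q|\le2k/(\lambda\tau^3)$. Thus $|\partial_\tau\log(R_{l+2}/R_l)|\le v/\tau^3$, and the second bound follows by summation.

Finally let $l\le K\sqrt\lambda$. From $q_+-q\ge\tau_0$ and \eqref{qprime} we get $q=q_-+O(\lambda^{-1})=(1-\tau)/2+O(\lambda^{-1/2})$. By \eqref{ratio}, $\log(R_{l+2}/R_l)=-2\tau l/\lambda+O(\lambda^{-1})$. Summing these $O(\sqrt\lambda)$ terms proves \eqref{rad2}.
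\end{proof}

\section{Probabilistic estimates for local observables}\label{S3}

\subsection{Concentration}
Let $L=L_n\to\infty$. We say that the random vector $\xi\in\R^M$ \emph{concentrates at speed $L$} if for every $\delta>0$ there is $c>0$ such that, for large $n$ and all closed $A\subset\R^M$ with $\P[\xi\in A]\ge1/2$,
$$\P\big[\operatorname{dist}(\xi,A)>\delta\sqrt L\,\big]\le e^{-cL}.$$
A standard Gaussian vector concentrates at every speed, by the Gaussian isoperimetric inequality \cite{Le}.

\begin{lemm}\label{conc}
Under \eqref{subg}, $\xi=(\xi_1,\dots,\xi_M)$ concentrates at speed $M$.
\end{lemm}

\begin{proof}
Choose $K$ with $\E\exp(a\xi_1^2\mathbf 1_{|\xi_1|>K})\le e^{a\delta^2/32}$. By Markov's inequality, the set
$$\Omega=\Big\{\xi:\ \sum_j\xi_j^2\mathbf 1_{|\xi_j|>K}\le\delta^2M/16\Big\}$$
has probability at least $1-e^{-a\delta^2M/32}$. Hence $A\cap\Omega$ has probability at least $1/3$ for large $M$. Let $\gamma=(\delta/4K)^2$. We apply concentration for the Hamming distance in a product space \cite{Le}. Outside an event of probability $e^{-cM}$, the vector $\xi$ lies in $\Omega$ and differs from some $\xi'\in A\cap\Omega$ in at most $\gamma M$ coordinates. Then $|\xi-\xi'|\le2K\sqrt{\gamma M}+\delta\sqrt M/2=\delta\sqrt M$.
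\end{proof}

From now on $(Z,\Phi)$ is one of the two pairs
$$(\R^d,F),\qquad([\tau_0,1]\times\R^m,\,G),$$
where $0<\tau_0<1$. Let $Z_R$ be the part of $Z$ where $|u|\le R$, respectively $|z|\le R$. We equip $C(Z)$ with the metric of locally uniform convergence
$$\varrho(g,g')=\sum_{R\ge1}2^{-R}\min\big(1,\sup\nolimits_{Z_R}|g-g'|\big).$$

\begin{prop}\label{local}
Let $(T,\mu)$ be a probability space and let $\xi$ concentrate at speed $L$. For each $n$ and $t\in T$, let $\xi\mapsto g^\xi_{n,t}$ be a linear map from $\R^M$ to $C(Z)$, and let $W_n(t,\xi)\in[0,K]$. Let $\psi:C(Z)\to[0,K]$. Assume that these maps are measurable and that:
\begin{enumerate}
\item[(i)] $\int_T\sup_{Z_R}|g^\xi_{n,t}|^2d\mu(t)\le C_R|\xi|^2/L$ for each $R$, all large $n$ and all $\xi$;
\item[(ii)] under $\mu\otimes\P$, $g^\xi_{n,t}$ converges in law to $\Phi$;
\item[(iii)] for almost every sample $\Phi$, we have $W_{n_j}(t_j,\xi^{(j)})\to\psi(\Phi)$ whenever $n_j\to\infty$ and $g^{\xi^{(j)}}_{n_j,t_j}\to\Phi$.
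\end{enumerate}
Then for every $\eps>0$ there is $c>0$ such that, for large $n$,
$$\P\Big[\,\Big|\int_TW_n(t,\xi)\,d\mu(t)-\E\,\psi(\Phi)\Big|>\eps\Big]\le e^{-cL}.$$
\end{prop}

\begin{proof}
First let $\phi$ be bounded and $\varrho$-Lipschitz, and set $I(\xi)=\int\phi(g^\xi_{n,t})d\mu$. By (i) and linearity,
$$|I(\xi)-I(\xi')|\le C\big(2^{-R}+C_R^{1/2}|\xi-\xi'|/\sqrt L\big).$$
So there is $\delta>0$ such that $|\xi-\xi'|\le\delta\sqrt L$ implies $|I(\xi)-I(\xi')|\le\eps$. We apply concentration to the two sets where $I$ is at most, and at least, its median. It follows that $I$ is within $\eps$ of its median outside an event of probability $2e^{-cL}$. As $I$ is bounded and $\eps$ is arbitrary, the median and the mean differ by $o(1)$. The mean tends to $\E\phi(\Phi)$ by (ii). This proves the conclusion when $W_n=\phi(g^\xi_{n,t})$ and $\psi=\phi$.

In general, define
\begin{align*}
\phi_j^+(g)&=\max\Big(0,\ \sup\big[W_n(t,\xi)-j\varrho(g,g^\xi_{n,t})\big]\Big),\\
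\phi_j^-(g)&=\min\Big(K,\ \inf\big[W_n(t,\xi)+j\varrho(g,g^\xi_{n,t})\big]\Big),
\end{align*}
where the supremum and infimum run over all $n\ge j$, $t$ and $\xi$. These functions are $j$-Lipschitz with values in $[0,K]$, and for $n\ge j$,
$$\phi_j^-(g^\xi_{n,t})\le W_n(t,\xi)\le\phi_j^+(g^\xi_{n,t}).$$
Only the terms with $\varrho(g,g^\xi_{n,t})\le K/j$ matter in their definition. Hence (iii) gives $\limsup\phi_j^+(\Phi)\le\psi(\Phi)\le\liminf\phi_j^-(\Phi)$ almost surely. By Fatou's lemma we can fix $j$ with $\E\phi_j^+(\Phi)\le\E\psi(\Phi)+\eps/2$ and $\E\phi_j^-(\Phi)\ge\E\psi(\Phi)-\eps/2$. The first step, applied to $\phi_j^\pm$, completes the proof.
\end{proof}

\subsection{Nodal domains of the limit fields}
When $Z=\R^d$, let $o=0$ and let $|D|$ be the volume of $D\subset Z$. When $Z$ is the slab, let $o=(\tau_0,0)$ and let $|D|$ be the $m$-dimensional volume of $D\cap\{\tau=\tau_0\}$. For $g\in C(Z)$, let $D(g)$ be the component of $\{g\ne0\}$ which contains $o$. We agree that $|D(g)|^{-1}=0$ if $g(o)=0$ or $|D(g)|=\infty$.

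As for the number of clusters per site in percolation theory, we count domains by averaging $|D|^{-1}$. The Kac--Rice formula and Bulinskaya's lemma, used below, can be found in \cite[Chapter 6]{AW}.

\begin{lemm}\label{geo}
For almost every sample $\Phi$, the following holds for every sequence $g_j\to\Phi$ in $C(Z)$.
\begin{enumerate}
\item[(a)] If $D(\Phi)$ is bounded, then the $D(g_j)$ eventually lie in a fixed compact set, and $|D(g_j)|\to|D(\Phi)|$.
\item[(b)] Otherwise $|D(\Phi)|=\infty$, and each compact subset of $D(\Phi)$ eventually lies in $D(g_j)$.
\end{enumerate}
Moreover, $\nu_d=\E\,|D(F)|^{-1}$.
\end{lemm}

\begin{proof}
The field is stationary in $e$ variables, with $e=d$ or $e=m$. Let $Q_R\subset Z$ be the box in which these variables belong to $[0,R]$, and let $\partial Q_R$ be its boundary relative to $Z$. The Gaussian vector $(\Phi,\nabla\Phi)$ is nondegenerate at each point. For $G$, this follows from \eqref{covG} and the linear independence of $1,|\zeta|^2,\zeta_1,\dots,\zeta_m$.

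A nodal domain which meets $\partial Q_R$ contains a local maximum of the restriction of $|\Phi|$ to $\partial Q_R$. Such a point is a vertex, or a critical point of the restriction of $\Phi$ to an open face of some dimension. These faces have volume $O(R^{e-1})$, so the Kac--Rice formula gives
\begin{equation}\label{bdry}
\E\,\#\{\text{nodal domains which meet }\partial Q_R\}=O(R^{e-1}).
\end{equation}
Now integrate over $Q_R$, for the measure $|\cdot|$, the inverse measure of the domain through the current point. Each domain contributes at most $1$. The unbounded domains which contribute must meet $\partial Q_R$. By stationarity and \eqref{bdry},
$$R^e\,\E\big[\,|D(\Phi)|^{-1};\ D(\Phi)\text{ unbounded}\big]=O(R^{e-1}).$$
Hence, almost surely, $D(\Phi)$ is bounded or has infinite measure. For $\Phi=F$, each domain contained in the open cube contributes exactly $1$, so the same argument gives $\nu_d=\E|D(F)|^{-1}$.

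Almost surely $\Phi(o)\ne0$, say $\Phi(o)>0$. Put $D=D(\Phi)$. A compact subset of $D$ is contained in a compact connected subset of $D$ which contains $o$, and $g_j$ is eventually positive on the latter. This proves (b).

By Bulinskaya's lemma, almost surely $0$ is a regular value of $\Phi$ and, for the slab, of its restrictions to the two boundary faces. If $D$ is bounded, there is therefore a bounded neighbourhood $U$ of $\overline D$ in $Z$ such that $\Phi<0$ on $\overline U\setminus\overline D$. Eventually $g_j<0$ on the relative boundary of $U$, so that $D(g_j)\subset U$. Also $\mathbf 1_{D(g_j)}\to\mathbf 1_D$ outside $\{\Phi=0\}$, which is a null set. This proves (a).
\end{proof}

For $s>1$ we take $\tau_0=(1-s^{-2})^{1/2}$ and define
\begin{equation}\label{defb}
b_d(s)=|\Sph^m|\;\E\,|D(G)|^{-1}.
\end{equation}

\section{Counting the nodal domains}\label{S4}

\subsection{Proof of Theorem \ref{thm1}}
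It is enough to treat an arbitrary sequence of bases, one for each $n$. Indeed, we may choose each basis so that the probability to be estimated is at least half of its supremum over all bases.

Let $D_x$ be the nodal domain of $f$ through $x$, and set $|D_x\cap\mathcal B|^{-1}=0$ if $f(x)=0$. By Lemma \ref{FK},
$$N(f)=\int_{\mathcal B}\frac{dx}{|D_x\cap \mathcal B|},$$
and the integrand is at most $C\lambda^{d/2}$. Put $W_n(y,\xi)=k_y^{-d}|D_{\sqrt\lambda y}\cap \mathcal B|^{-1}$. Then, for every $\xi$,
\begin{equation}\label{count}
\lambda^{-d}N(f)=\int_{T_\delta}W_n(y,\xi)\,\kappa^d\,dy+O(\delta+\lambda^{-1/2}),
\end{equation}
with a constant depending only on $d$. On $T_\delta$ we have $W_n\le K$ for every sufficiently large constant $K$.

We apply Proposition \ref{local} with $T=T_\delta$, with $\mu$ proportional to $\kappa^ddy$, and with $L=M$, $g_{n,y}^\xi=f_y$ and $\psi=\min(K,|D(\cdot)|^{-1})$. Concentration is given by Lemma \ref{conc}. Let us check the three hypotheses.

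\smallskip
(i) On the ball $B_{2R}$, the function \eqref{fy} solves $\Delta f_y+(1+O(\lambda^{-1}))f_y=0$. By elliptic regularity, $\|f_y\|_{C^1(B_R)}\le C_R\|f_y\|_{L^2(B_{2R})}$. For bounded $u$, the map $y\mapsto y+u/(\sqrt\lambda\,k_y)$ tends to the identity in $C^1$ on $\{|y|\le1-\delta\}$. Since $V_y\asymp\lambda^{d/2-1}$, a change of variables gives, for $p\geq2$,
\begin{equation}\label{chg}
\int_T|f_y(u)|^p\,dy\le C\lambda^{-\frac d2-(\frac d2-1)\frac p2}\|f\|_p^p,\qquad f\in\mathcal E_n .
\end{equation}
With $p=2$ we obtain
\begin{equation}\label{C1}
\int_T\|f_y\|^2_{C^1(B_R)}\,d\mu\le C_R\,\lambda^{1-d}|\xi|^2 ,
\end{equation}
which implies (i).

\smallskip
(ii) The expectation of \eqref{C1} is bounded, so the laws of $f_y$ under $\mu\otimes\P$ are tight in $C(\R^d)$. Fix $p>2$ as in \eqref{KT}. By \eqref{chg} and \eqref{KT}, for each $u$,
$$\int_T\sum_{j=1}^M|(\varphi_j)_y(u)|^p\,dy\le C\lambda^{(\frac d2-1)(1-\frac p2)}\max_j\|\varphi_j\|_p^p\longrightarrow0 .$$
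Given $u_1,\dots,u_r$, Lyapunov's condition for the vector $(f_y(u_i))_{i\le r}$ thus holds uniformly for $y$ outside a set whose measure tends to $0$. The covariance of this vector converges by Proposition \ref{spec}. The central limit theorem identifies the limit law as that of $F$.

\smallskip
(iii) We have $W_n=|D(f_y)\cap\mathcal B_y|^{-1}$, where $\mathcal B_y=k_y(\mathcal B-\sqrt\lambda\,y)$ contains a ball of radius $c\lambda$ centred at $0$. So (iii) follows from Lemma \ref{geo}.

\smallskip
By Lemma \ref{geo}, $\E\psi(F)\to\nu_d$ as $K\to\infty$. We choose $\delta$ small, then $K$ large, and conclude with \eqref{count}. The second expression for $a_d$ follows from $\omega_d\int_{|y|<1}\kappa^ddy=\omega_{2d}=\pi^d/d!$. \qed

\subsection{Proof of Theorem \ref{thm2}}
The Gaussian law of $f$ does not depend on the basis. We may therefore write $f=\lambda^{m/4}R_{l_0}\,g$, where
$$g(\tau,\theta)=\lambda^{-m/4}\sum_{l,i}\xi_{l,i}\,c_l(\tau)\,Y_{l,i}(\theta).$$
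Removing the boundary of a manifold does not change its number of components. So $N_s(f)$ is the number of components of $\{g\neq0\}$ in $[\tau_0,1]\times\Sph^m$. By Lemma \ref{FK}, each of them meets $\{\tau=\tau_0\}$.

Let $w(\theta)^{-1}$ be $\lambda^{m/2}$ times the area of the trace on $\{\tau=\tau_0\}$ of the component through $(\tau_0,\theta)$, with $w(\theta)=0$ if $g(\tau_0,\theta)=0$. Then
\begin{equation}\label{count2}
\lambda^{-m/2}N_s(f)=\int_{\Sph^m}w(\theta)\,d\theta .
\end{equation}
Unlike in the allowed region, there is no deterministic bound for the integrand.

\medskip
\emph{Step 1: the local limit.} For $O$ in the orthogonal group $O(d)$, with Haar probability $dO$, set
$$g_O(\tau,z)=g\big(\tau,O\mathbf e(z)\big),\qquad\mathbf e(z)=\Big(\frac z{\sqrt\lambda},\sqrt{1-\frac{z\cdot z}\lambda}\,\Big).$$
We use this formula for real $|z|\le\sqrt\lambda/2$, and extend $g_O$ by radial projection on this ball. On any fixed bounded set, for large $n$, the formula also defines a holomorphic function of $z\in\C^m$.

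Let $\mathcal Z_l$ be the polynomial of degree $l$ such that $\mathcal Z_l(\theta\cdot\theta')=\sum_iY_{l,i}(\theta)Y_{l,i}(\theta')$. It satisfies $|\mathcal Z_l|\le \mathcal Z_l(1)$ on $[-1,1]$. Hence $|\mathcal Z_l(t)|\le \mathcal Z_l(1)(t+\sqrt{t^2-1})^l$ for $t\ge1$. For complex $|z|\le R$ we have $1\le\mathbf e\cdot\bar{\mathbf e}\le1+C_R/\lambda$. Schur's orthogonality relations give
$$\int|g_O(\tau,z)|^2dO=\frac{\lambda^{-m/2}}{|\Sph^m|}\sum_{l,i}\xi_{l,i}^2\,c_l(\tau)^2\,\frac{\mathcal Z_l(\mathbf e\cdot\bar{\mathbf e})}{\mathcal Z_l(1)},$$
and the last quotient is at most $e^{C_Rl/\sqrt\lambda}$. The same identity holds for $\partial_\tau g_O$, with $c_l'$ in place of $c_l$.

Let $\|\cdot\|_R$ be the $C^{1/2}$ norm on $[\tau_0,1]\times\{z\in\C^m:|z|\le R\}$. We combine \eqref{rad1} with Cauchy's estimates in $z$ and Sobolev's inequality in $\tau$, and obtain
\begin{equation}\label{norm}
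\int\|g_O\|_R^2\,dO\le C_R\,\mathcal N(\xi)^2,\qquad\mathcal N(\xi)^2:=\lambda^{-m/2}\sum_{l,i}e^{-\tau_0l^2/(4\lambda)}\xi_{l,i}^2 .
\end{equation}
Clearly $\mathcal N(\xi)\le\lambda^{-m/4}|\xi|$. Also $\E\,\mathcal N^2\le C$, because there are $O((1+l)^{m-1})$ harmonics of degree $l$. The law of $g_O$ does not depend on $O$, so $\E\|g_O\|_R^2\le C_R$, and these laws are tight.

When $l/\sqrt\lambda\to r>0$, the Mehler--Heine formula \cite[\S8.1]{Sz} gives
$$\lambda^{-\frac{m-1}2}\mathcal Z_l\big(\mathbf e(z)\cdot\mathbf e(z')\big)\longrightarrow\frac{r^{m-1}}{(2\pi)^m}\int_{\Sph^{m-1}}e^{ir(z-z')\cdot\omega}d\omega .$$
By Proposition \ref{rad}, the covariance of $g_O$ is then a Riemann sum, with step $2/\sqrt\lambda$ in $r$, which converges to \eqref{covG}. Thus $g_O\to G$ in law.

We can now apply Proposition \ref{local} with $T=O(d)$, $L=\lambda^{m/2}$ and $W_n=\min(K,w(O\mathbf e(0)))$. Hypothesis (i) follows from \eqref{norm}. Hypothesis (iii) follows from Lemma \ref{geo}, since the Jacobian of $z\mapsto\sqrt\lambda\,\mathbf e(z)$ tends to $1$ locally uniformly. So, for fixed $K$ and $\eps$, outside an event of probability $e^{-c\lambda^{m/2}}$,
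\begin{equation}\label{trunc}
\Big|\int_{\Sph^m}\min(K,w)\,d\theta-|\Sph^m|\,\E\min\big(K,|D(G)|^{-1}\big)\Big|\le\eps .
\end{equation}

\medskip
\emph{Step 2: a local bound for the number of domains.} We use polynomial approximation, in the spirit of \cite{DL}. For each $O$ put
$$h=g_O(\tau_0,\cdot),\qquad S=1+\|g_O\|_4,\qquad\eta=\min\Big(1,\ \min_{|z|\le2}\big(|h|+|\nabla h|\big)\Big),$$
where the inner minimum is over real $z$. By Cauchy's estimates, $\|h\|_{C^2(B_3)}\le CS$. Let $X$ be the number of components of $B_2\cap\{h\ne0\}$ which meet $B_1$. We claim that, if $\eta>0$,
\begin{equation}\label{X}
X\le C\log^m(8S/\eta),\qquad w(O\mathbf e(z))\le C(S/\eta)^m\quad\text{for }|z|<1 .
\end{equation}

Start from a point of $B_1$ where $h\ne0$, and follow the gradient of $|h|$ at unit speed. As long as $|h|\le\eta/2$, this quantity increases at rate at least $\eta/2$. So each of the $X$ components contains a point where $|h|\ge\eta/2$. The function $h$ does not vanish on the ball of radius $c\eta/S$ about such a point, which gives the second bound.

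Next, a Taylor polynomial $P$ of $h$ of degree $\ell\le C\log(8S/\eta)$ satisfies $|h-P|\le2^{-\ell}S<\eta/4$ on $B_2$. Each of the $X$ components then contains a component of $B_2\cap\{|P|>\eta/4\}$. The latter are components of the complement of the zero set of $(4-|z|^2)(P^2-\eta^2/16)$, so there are at most $C\ell^m$ of them \cite{Wa}. This proves \eqref{X}.

For each $z$, the point $O\mathbf e(z)$ is uniformly distributed on $\Sph^m$. Also $\int_{B_1}w(O\mathbf e(z))dz\le CX$. Averaging over $z\in B_1$ and using \eqref{X}, we get
\begin{equation}\label{tail}
\int_{\{w>K\}}w\,d\theta\le C\Big(\int X^2dO\Big)^{1/2}\,\big|\{O:\ C(S/\eta)^m>K\}\big|^{1/2}.
\end{equation}\medskip
\emph{Step 3: small domains are rare.} All the moments of $S$ are bounded uniformly in $n$, since $S-1$ is a norm of a Gaussian vector and has bounded second moment. The covariance of $h$ is holomorphic and locally bounded, so it converges together with its derivatives. Hence, for large $n$, the density of $(h(z),\nabla h(z))$ is bounded uniformly for $z\in B_3$.

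Let $0<t<1$ and $\Lambda\ge1$. If $\eta\le t$ and $S\le\Lambda$, then $|h|+|\nabla h|\le Ct$ on a ball of radius $t/\Lambda$ contained in $B_3$. The expected volume of $B_3\cap\{|h|+|\nabla h|\le Ct\}$ is $O(t^{m+1})$. Therefore
$$\P[\eta\le t]\le C\Lambda^mt+C\Lambda^{-m}.$$
Taking $\Lambda^m=t^{-1/2}$, we conclude that $\E\,\eta^{-1/4}\le C$.

Consider $J(\xi)=\int\max(\eta,\lambda^{-1/10})^{-1/4}dO$. Its mean is bounded. By \eqref{norm}, its Lipschitz constant is at most $C\lambda^{1/8}\lambda^{-m/4}\le C\lambda^{-1/8}$. We apply Gaussian concentration to $J$ and to $\mathcal N$, and Markov's inequality to $\int\eta^{-1/4}dO$. Outside an event of probability $O(e^{-\log^2\lambda})$, this gives
\begin{equation}\label{good}
\int S^2dO\le C,\qquad J\le C,\qquad\int\eta^{-1/4}dO\le e^{\log^2\lambda}.
\end{equation}

Assume \eqref{good}. We bound $\int\log^{2m}(1/\eta)\,dO$ by splitting the group into three sets.
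\begin{itemize}
\item The set $\{\eta\ge\lambda^{-1/10}\}$ contributes at most $CJ$.
\item The set $\{e^{-8\log^2\lambda}\le\eta<\lambda^{-1/10}\}$ has measure at most $J\lambda^{-1/40}$, so it contributes $o(1)$.
\item On the remaining set, $\log^{2m}(1/\eta)\le C\eta^{-1/8}\le Ce^{-\log^2\lambda}\eta^{-1/4}$, so the contribution is $O(1)$.
\end{itemize}
By \eqref{X}, it follows that $\int X^2dO\le C$. In particular $\int w\,d\theta\le C$, and \eqref{trunc} then shows that $b_d(s)<\infty$. Moreover, for fixed $\Lambda$ and large $n$, \eqref{good} gives
$$\big|\{O:\ S/\eta>\Lambda^2\}\big|\le C\Lambda^{-2}+C\Lambda^{-1/4}.$$
Hence the right side of \eqref{tail} is at most $\eps$ if $K$ is large enough. Together with \eqref{count2}, \eqref{trunc} and monotone convergence in $K$, this proves the probability estimate of Theorem \ref{thm2}.

\medskip
\emph{Step 4: the constant.} Let $\beta(t)$ be the value of $\E|D(G)|^{-1}$ for the slab $[1,t]\times\R^m$, with base point $(1,0)$. By \eqref{covG}, the field $G(\tau_0\tau,\sqrt{\tau_0}z)$ has the law of a multiple of $G$. Therefore
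$$b_d(s)=|\Sph^m|\,\tau_0^{-m/2}\beta(1/\tau_0).$$
The function $\beta$ is finite and nonincreasing. The spectral measure in \eqref{covG} has full support, so the support of the law of $G$ contains
$$G_0(\tau,z)=e^{-(\tau-1)/2}\sum_{j=1}^m\cos z_j-\Big(m-\frac12\Big).$$
This function is positive at $(1,0)$. It is negative on the lateral faces and on the face $\tau=3$ of $[1,3]\times[-\pi,\pi]^m$. With positive probability $G$ has the same signs there, and then $|D(G)|\le(2\pi)^m$ for every $t$. Thus $\lim_{t\to\infty}\beta(t)>0$. Since $\tau_0^2\sim2(s-1)$, this proves the positivity of $b_d(s)$ and its behaviour as $s\to1$.

Finally let $d=2$, and consider the rectangle $[\tau_0,1]\times[0,R]$. Almost surely, the zero set of $G$ is a smooth curve which is transverse to the sides and avoids the corners. It has no closed component, by the maximum principle for the heat equation. So the number of components of $\{G\ne0\}$ in the rectangle is one plus half the number of zeros on its boundary.

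By the Kac--Rice formula, the mean number of zeros on the side at time $\tau$ is $R/(\pi\sqrt{2\tau})$. On the sides $z=0$ and $z=R$ it is $O(1)$. A component which avoids these last two sides is a nodal domain of the slab, and it meets $\{\tau=\tau_0\}$ by the maximum principle. As in Lemma \ref{geo}, we deduce that
$$\E|D(G)|^{-1}=\frac1{2\pi}\Big(\frac1{\sqrt{2\tau_0}}+\frac1{\sqrt2}\Big),$$
which is the stated value of $b_2(s)$. \qed

\subsection{Proof of Theorem \ref{thm3}}
Each vector of a Haar distributed orthonormal basis of $\mathcal E_n$ is uniformly distributed on the unit sphere of $\mathcal E_n$. Its nodal set therefore has the same law as that of \eqref{deff} with Gaussian coefficients.

Fix $\eps>0$. By Theorems \ref{thm1} and \ref{thm2}, the probability that one of these $M$ vectors violates one of the two laws by more than $\eps$ is at most
$$M\big(e^{-c\lambda^{d-1}}+O(\lambda^{-d-1})\big)=O(n^{-2}).$$
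By the Borel--Cantelli lemma, almost surely this happens for finitely many $n$ only. We let $\eps$ tend to $0$ along a sequence. It remains to note that $\varphi_j\in\mathcal E_n$ implies $j\sim n^d/d!\sim\lambda^d/(2^dd!)$. \qed

\appendix
\section{Pointwise asymptotics of the spectral function}\label{app}

\begin{proof}[Proof of Proposition \ref{spec}]
Let $x=\sqrt\lambda y+u/k_y$ and $x'=\sqrt\lambda y+v/k_y$. Write $(x+x')/2=\sqrt\lambda\,\bar y$, so that $\bar y=y+O(\lambda^{-1})$ and $|x-x'|^2=O(\lambda^{-1})$. The eigenvalues of $H$ differ by even integers, hence
$$\Pi_n=\frac1\pi\int_{\R/\pi\mathbb Z}e^{it\lambda}e^{-itH}dt .$$
By Mehler's formula,
$$e^{-itH}(x,x')=(2\pi i\sin2t)^{-d/2}\exp\Big(-i\lambda|\bar y|^2\tan t+\frac i4|x-x'|^2\cot t\Big),$$
understood as a boundary value from $\operatorname{Im}t<0$. We use a smooth partition of unity to separate small neighbourhoods of $0$ and of $\pi/2$, depending only on $\delta$, from the rest of the circle.

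\smallskip
$\bullet$ \emph{Away from $0$ and $\pi/2$.} The second derivative of the phase $t-|\bar y|^2\tan t$ is bounded away from zero. By van der Corput's lemma the contribution is $O(\lambda^{-1/2})$. This is $o(V_y)$, because $d\ge2$.

\smallskip
$\bullet$ \emph{Near $\pi/2$.} Put $t=\pi/2+\sigma$. The derivative of the same phase has modulus at least $c|\sigma|^{-2}$. Each integration by parts gains a factor $O(|\sigma|/\lambda)$, so the contribution is $O(\lambda^{-\infty})$.

\smallskip
$\bullet$ \emph{Near $0$.} Let $\chi$ be the cutoff. Mehler's formula can be written
$$e^{-itH}(x,x')=(2\pi\cos t)^{-d}\int_{\R^d}e^{i(x-x')\cdot\zeta-i(\lambda|\bar y|^2+|\zeta|^2)\tan t}\,d\zeta .$$
With $\zeta=\sqrt\lambda\,r\omega$, the contribution is
$$\frac{\lambda^{d/2}}{\pi(2\pi)^d}\int_{\Sph^m}\int_0^\infty\!\!\int e^{i\lambda(t-(|\bar y|^2+r^2)\tan t)}\,e^{ir(u-v)\cdot\omega/\kappa}\,\frac{\chi(t)\,r^{d-1}}{\cos^dt}\,dt\,dr\,d\omega .$$
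For $r$ outside a fixed compact subinterval of $(0,\infty)$, the $t$-derivative of the phase has modulus at least $c(1+r^2)$. This range contributes $O(\lambda^{-\infty})$. In the remaining range the only critical point in $(t,r)$ is $t=0$, $r=(1-|\bar y|^2)^{1/2}=\kappa+O(\lambda^{-1})$. There the phase vanishes, and its Hessian has determinant $-4r^2$ and signature $0$. The stationary phase theorem gives
$$(2\pi)^{-d}k_y^{d-2}\Big(\int_{\Sph^m}e^{i(u-v)\cdot\omega}d\omega+O(\lambda^{-1})\Big),$$
and the proposition follows.
\end{proof}

\end{document}
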